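\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\res}{res}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title[Deflation Time of Toda Flows]{Masked Eigenvalues and the Deflation Time of Toda and Related Flows}
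\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit law of the time at which the Toda algorithm first deflates a large random matrix, and of the position at which it does so. The matrix may come from a one-cut invariant ensemble or from a Wigner ensemble whose entries have densities of bounded variation. The rescaled time converges, with all moments, to the reciprocal of the widest gap in two independent Airy processes. For these Wigner ensembles, this proves the universality observed by Pfrang, Deift, and Menon.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the time needed by the Toda flow
\begin{equation}\label{toda}
X'(t)=[X,X_--X_-^*],\qquad X(0)=H
\end{equation}
to break a random matrix into two blocks. Here $H$ is an $N\times N$ selfadjoint matrix over $\bbF=\bbR$ ($\beta=1$) or $\bbF=\mathbb C$ ($\beta=2$), and $X_-$ is the strictly lower triangular part of $X$. The flow is isospectral and tends to a diagonal matrix, so it is an eigenvalue algorithm \cite{Mo,Sy,DNT}. Let $r_k(t)$ be the Hilbert--Schmidt norm of the block $(X_{pq}(t))_{q\le k<p}$. Given a tolerance $\veps>0$, put
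\begin{equation}\label{defT}
T^{(k)}=\inf\{t\ge0\mid r_k(t)\le\veps\},\qquad T=\min_{1\le k<N}T^{(k)}
\end{equation}
$T$ is the \emph{deflation time}. Let $\hat k$ be the first $k$ at which the minimum is attained, reduced modulo $N$ to lie in $(-N/2,N/2]$.

Pfrang--Deift--Menon \cite{PDM} found numerically that for Wigner matrices, the law of $T$, normalized to mean zero and variance one, does not depend on the law of the entries. The closest rigorous result is due to Deift--Trogdon \cite{DT1}, who proved a universal limit theorem for $T^{(1)}$ when $\veps\le N^{-5/3-\sigma}$. They left open the behavior of $T$ and of $\hat k$, and asked whether $5/3$ can be lowered to $2/3$; see also \cite{De,DT2,DT3}. We take up these three questions for the following ensembles.

An \emph{invariant ensemble} has density proportional to $e^{-N\Tr w(H)}$. We assume that $w\in C^\infty(\bbR)$, that $w''$ is bounded below, that $w(x)/\log\abs x\to\infty$ as $\abs x\to\infty$, and that $w$ is one-cut regular. The last condition means that the equilibrium density is $\varrho(x)=f(x)\sqrt{(x-E_-)(E_+-x)}$ with $f>0$ on $[E_-,E_+]$, and that the Euler--Lagrange inequality is strict off this interval. Every smooth uniformly convex $w$ qualifies.

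In a \emph{Wigner ensemble}, the real and imaginary parts of $\sqrt N H_{pq}$, $p\le q$, are independent, have mean zero and uniformly subexponential tails, and have the same variances as in the Gaussian ensemble (GOE or GUE). Then $\varrho$ is the semicircle density, and we normalize so $E_\pm=\pm2$. The ensemble is \emph{$\nu$-regular} if each of these variables, other than those that vanish identically, has a density of total variation $O(N^\nu)$. Gaussian, Laplace, and uniform entries have $\nu=0$. Random signs blurred by uniform noise of size $N^{-\nu}$ are $\nu$-regular.

Define $c_\pm$ by $\varrho(x)\sim\pi^{-1}c_\pm^{-3/2}\abs{x-E_\pm}^{1/2}$ as $x\to E_\pm$, so $c_\pm=1$ for Wigner ensembles. Let $\zeta_1^\pm>\zeta_2^\pm>\cdots$ be two independent Airy$_\beta$ point processes, and set
\begin{equation}\label{defG}
\Gamma_{\pm j}=c_\pm(\zeta^\pm_j-\zeta^\pm_{j+1})\quad(j\ge1),\qquad L=\log\frac1{\veps N^{2/3}}
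\end{equation}

\begin{theorem}\label{T1.1}
Let $H$ come from an invariant ensemble and $\alpha=\frac23$, or from a $\nu$-regular Wigner ensemble and $\alpha=\frac32+\nu$. Suppose $\veps=\veps_N\le N^{-\alpha-\sigma}$ for a fixed $\sigma>0$. Almost surely, $\{\Gamma_j\}_{j\ne0}$ has a unique largest term $\Gamma_{j_*}$, and as $N\to\infty$,
\begin{equation}\label{main}
\biggl(\frac{T}{N^{2/3}L},\ \hat k\biggr)\to\biggl(\frac1{\Gamma_{j_*}},\ j_*\biggr)\qquad\text{in law}
\end{equation}
\end{theorem}

For $\nu\le\frac16$, this covers all the tolerances allowed in \cite{DT1}. The statistic recorded in \cite{PDM} also involves the mean and variance of $T$.

\begin{theorem}\label{T1.2}
Under the same hypotheses, every moment of $T/(N^{2/3}L)$ converges to the corresponding moment of $1/\Gamma_{j_*}$, which is finite. In particular, $(T-\bbE T)/\sqrt{\Var T}$ converges in law. If $c_+=c_-$, as for Wigner ensembles and even potentials, the limit depends only on $\beta$.
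\end{theorem}

For a fixed $k$, no regularity is needed.

\begin{theorem}\label{T1.3}
Let $H$ come from any invariant or Wigner ensemble, and let $\veps\le N^{-2/3-\sigma}$. Then, jointly for any finite set of $k\ge1$,
\begin{equation}\label{fixed}
\frac{T^{(k)}}{N^{2/3}L}\to\frac1{\Gamma_k},\qquad\frac{T^{(N-k)}}{N^{2/3}L}\to\frac1{\Gamma_{-k}}\qquad\text{in law}
\end{equation}
\end{theorem}

The exponent $2/3$ cannot be lowered, since $L$ has to be positive.

The flow \eqref{toda} is solved by a $QR$ factorization \cite{Sy}. It is the case $G(x)=x$ of the family studied in \cite{DNT,DLT},
\begin{equation}\label{QR}
e^{tG(H)}=Q(t)R(t),\qquad X(t)=Q(t)^*HQ(t)
\end{equation}
where $Q$ is unitary and $R$ is upper triangular with positive diagonal. All our proofs will be written for this family, and so will give:

\begin{theorem}\label{T1.4}
Let $G\in C^1(\bbR)$ with $0<\inf G'\le\sup G'<\infty$. Theorems~\ref{T1.1}--\ref{T1.3} hold for \eqref{QR}, with $c_\pm$ replaced by $c_\pm G'(E_\pm)$. They also hold if $t$ is restricted to integers in \eqref{defT}.
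\end{theorem}

If $E_->0$, we may take $G=\log$ near $[E_-,E_+]$. Then, with probability tending to $1$, $X(n)$ is the $n$th iterate of the unshifted $QR$ algorithm, so \eqref{main} holds for that algorithm as well.

The case $k=1$ is special because $r_1(t)^2$ is the variance of one measure, the normalization of $e^{2tG(x)}d\mu(x)$, where $d\mu$ is the spectral measure of the first basis vector. This measure collapses onto the top eigenvalue, and the problem is to see what lies behind that eigenvalue. Our method comes from Simon \cite{Si}, who met this problem for Jacobi and CMV matrices of fixed size. He followed the zeros of the orthogonal polynomials, and controlled them by using, in the Szeg\H{o} variational principle, trial polynomials that vanish at the heavily weighted points and so mask them.

For a full matrix, polynomials of degree less than $k$ are replaced by a $k$-dimensional subspace, and zeros by Ritz values. Masking then handles each fixed $k$. It remains to exclude about $N$ other values of $k$, at all earlier times. For those $k$ the flow need not be near its limit, and it might deflate by passing close to an unsorted equilibrium. Following the Ritz values, we show that any such deflation leaves a trace in one short spectral window. The variational principle lets us flatten the weight $e^{tG}$ on that window. The flow then commutes with rotations of the eigenvectors in the window, and a small random rotation destroys the deflation. Small Gaussian rotations were used for a different small ball problem by Rudelson--Vershynin \cite{RV}.

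Section~\ref{s2} contains the deterministic estimates, and Section~\ref{s3} the proof of Theorem~\ref{T1.3}. Section~\ref{s4} studies random rotations. Theorem~\ref{T1.1} is proven in Section~\ref{s5} and Theorem~\ref{T1.2} in Section~\ref{s6}. Two appendices derive the facts we need about random matrices from published theorems.

One natural case is left open. For discrete entries, such as the unblurred signs used in \cite{PDM}, Theorem~\ref{T1.3} shows that $T/(N^{2/3}L)$ is asymptotically at most $1/\Gamma_{j_*}$ in law, but we do not prove the matching lower bound. We also do not treat $QR$ with shifts, or $QR$ on indefinite matrices.

\section{The Variational Principle and Masking}\label{s2}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Let $H=U\Lambda U^*$, where $\Lambda$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_N$, and put
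\[
\Delta_j=\lambda_j-\lambda_{j+1},\qquad\omega_j=G(\lambda_j)-G(\lambda_{j+1})
\]
Let $F_k$ be the span of the first $k$ basis vectors $e_1,\dots,e_k$. By \eqref{QR}, the span of the first $k$ columns of $Q(t)$, written in the eigenbasis of $H$, is
\begin{equation}\label{Vk}
V_k(t)=e^{tG(\Lambda)}U^*F_k
\end{equation}
If $P$ is the orthogonal projection onto $V_k(t)$, then $r_k(t)=\|(1-P)\Lambda P\|_2$. For any subspace $V$ with projection $P$, define
\begin{equation}\label{res}
\res(V)=\|(1-P)\Lambda P\|=\max_{v\in V,\,\|v\|=1}\ \min_{v'\in V}\|\Lambda v-v'\|
\end{equation}
Thus $\res(V)=\res(V^\perp)$ and $\res(V_k(t))\le r_k(t)$.

When $H$ is a Jacobi matrix, $V_k(t)$ is the space of polynomials of degree less than $k$ in $L^2(e^{2tG}d\mu)$. The minimum in \eqref{res} is then Szeg\H{o}'s, and the Ritz values, that is, the eigenvalues of $P\Lambda P$ on $V_k(t)$, are the zeros of the $k$th orthogonal polynomial.

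\smallskip
\noindent{\bf Definition.} $V$ is \emph{$(E,\ell,\veps)$-split} if $\res(V)\le\veps$ and there are unit vectors $x\in V$, $y\in V^\perp$ and numbers $\mu,\mu'\in[E-\ell,E+\ell]$ with
\[
\|(\Lambda-\mu)x\|\le\veps,\qquad\|(\Lambda-\mu')y\|\le\veps
\]

\begin{lemma}\label{L2.1}
Let $D$ be positive definite and commute with $\Lambda$, and let $\kappa=\|D\|\,\|D^{-1}\|$. Then $\res(DV)\le\kappa\res(V)$. If $V$ is $(E,\ell,\veps)$-split, then $DV$ is $(E,\ell,\kappa\veps)$-split.
\end{lemma}

\begin{proof}
For any $v\neq0$ and $v'$,
\[
\frac{\|\Lambda Dv-Dv'\|}{\|Dv\|}\le\kappa\,\frac{\|\Lambda v-v'\|}{\|v\|}
\]
By \eqref{res}, this gives the first claim. For the second, take $(v,v')=(x,\mu x)$. Then do the same with $D^{-1}$ and $y$, noting that $(DV)^\perp=D^{-1}V^\perp$.
\end{proof}

\begin{lemma}\label{L2.2}
Let $K\ge1$ be an integer, $2K<\dim V<N-2K$, and $\res(V)\le\veps$. Then there is $i\in[K,N-K]$ so that $V$ is $(\lambda_i,\ell,\veps)$-split for every $\ell\ge\Delta_i+\veps$.
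\end{lemma}

\begin{proof}
The matrix
\begin{equation}\label{Lam0}
\Lambda_V=P\Lambda P+(1-P)\Lambda(1-P)
\end{equation}
obeys $\|\Lambda-\Lambda_V\|\le\veps$, so its ordered eigenvalues obey $\abs{\mu_j-\lambda_j}\le\veps$. Choose its eigenvectors so that each lies in $V$ or in $V^\perp$. Both kinds occur more than $2K$ times, so both occur among the indices $K,\dots,N-K+1$. Hence two consecutive indices $i,i+1$ in this range are of different kinds. Their eigenvectors serve as $x$ and $y$.
\end{proof}

We turn to masking. For a set $J$ of $k$ indices, let
\[
D_J=\det(U_{pj})_{p\le k,\,j\in J}
\]
and write $[k]=\{1,\dots,k\}$. Suppose $D_{[k]}\ne0$. For each $i\le k$, there is a unique $v_i\in V_k(0)$ whose $i$th component is $1$ and whose other components in $[k]$ vanish. Call its remaining components $Z_{ji}$, $j>k$. By Cramer's rule,
\begin{equation}\label{cramer}
\abs{Z_{ji}}=\abs{D_{[k]\cup\{j\}\setminus\{i\}}}\,/\,\abs{D_{[k]}}
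\end{equation}

\begin{lemma}\label{L2.3}
Suppose $D_{[k]}\neq0$. For $i\le k<j$, put
\[
Z_{ji}(t)=e^{-t(G(\lambda_i)-G(\lambda_j))}Z_{ji},\qquad Y_{ji}(t)=(\lambda_j-\lambda_i)Z_{ji}(t)
\]
Then
\begin{equation}\label{twosided}
\frac{\|Y(t)\|_2}{1+\|Z(t)\|_2^2}\le r_k(t)\le\|Y(t)\|_2
\end{equation}
\end{lemma}

\begin{proof}
Write $Z$ for $Z(t)$. The vectors $e^{-tG(\lambda_i)}e^{tG(\Lambda)}v_i$ span $V_k(t)$ and are the columns of $\binom1Z$. So $V_k(t)$ and its complement have as orthonormal bases the columns of $\binom1Z(1+Z^*Z)^{-1/2}$ and $\binom{-Z^*}1(1+ZZ^*)^{-1/2}$. In these bases, $(1-P)\Lambda P$ is
\[
(1+ZZ^*)^{-1/2}\,Y(t)\,(1+Z^*Z)^{-1/2}
\]
which gives \eqref{twosided}.
\end{proof}

\begin{remarks}
1. For a Jacobi matrix, $v_i$ is a multiple of the polynomial $\prod_{l\le k,\,l\ne i}(x-\lambda_l)$, a trial polynomial of the kind used in \cite{Si}.

2. The coordinates $Z$ are classical in the theory of subspace iteration \cite{PP}. For coordinates that linearize the whole Toda flow, see \cite{MT}.
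\end{remarks}

\section{Deflation near the Corners}\label{s3}

Define $\gamma_j$ by $\int_{\gamma_j}^{E_+}\varrho=j/N$, and let
\[
\bar\jmath=\min(j,N+1-j),\qquad s_j=N^{-2/3}\,\bar\jmath^{\,-1/3}
\]
Up to constants, $s_j$ is the spacing of the $\gamma$'s near $\gamma_j$. The following is proven in the appendices.

\begin{proposition}\label{P3.1}
For every invariant or Wigner ensemble:
\begin{itemize}
\item[(i)] For $\xi,p>0$ and $N$ large, with probability at least $1-N^{-p}$,
\begin{equation}\label{rig}
\abs{\lambda_j-\gamma_j}\le N^\xi s_j,\qquad\abs{U_{qj}}^2\le N^{-1+\xi}\qquad\text{for all }q,j
\end{equation}
\item[(ii)] Jointly for finitely many $j$, $N^{2/3}(\lambda_j-E_+)\to c_+\zeta_j^+$ and $N^{2/3}(E_--\lambda_{N+1-j})\to c_-\zeta^-_j$ in law. For fixed $k$ and $J$, $N^k\abs{D_J}^2$ converges in law to an almost surely positive variable.
\item[(iii)] For every $\delta>0$,
\[
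\lim_{K\to\infty}\limsup_{N\to\infty}\bbP\Bigl(\,\max_{K\le j\le N-K}\Delta_j>\delta N^{-2/3}\Bigr)=0
\]
\item[(iv)] If the ensemble is invariant or $\nu$-regular, then $d=N^{2/3}\max_j\Delta_j$ obeys $\limsup_N\bbE\,d^{-p}<\infty$ for every $p>0$.
\end{itemize}
\end{proposition}

The two bounds in \eqref{rig} are called rigidity and delocalization.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Fix $k$ and a small $\xi>0$. By \eqref{cramer}, (ii), and (i) with a smaller exponent, the following hold with probability tending to $1$:
\begin{gather}
\abs{Z_{ji}}\le N^\xi\quad(i\le k<j),\qquad\abs{Z_{k+1,k}}\ge N^{-\xi}\label{e1}\\
\Delta_k\ge N^{-2/3-\xi},\qquad\lambda_1-\lambda_{k+1}\le N^{-2/3+\xi}\label{e2}\\
y_j\equiv N^{2/3}(\lambda_{k+1}-\lambda_j)\ge cj^{2/3}\quad(j\ge N^\xi)\label{e3}
\end{gather}
We claim that then, for $N$ large,
\begin{alignat}{2}
r_k(t)&\le N^{-2/3+3\xi}e^{-t\omega_k}&\qquad&\text{for }t\ge N^{2/3}\label{up}\\
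r_k(t)&\ge N^{-2/3-7\xi}e^{-t\omega_k}&&\text{for }t\ge0\label{low}
\end{alignat}

If $t\ge N^{2/3}$, then $t(G(\lambda_i)-G(\lambda_j))\ge t\omega_k+cy_j$, so
\[
\abs{Y_{ji}(t)}\le N^{-2/3+\xi}(N^\xi+y_j)e^{-cy_j}e^{-t\omega_k}
\]
By \eqref{e3}, $\sum_{j>k}(N^\xi+y_j)^2e^{-2cy_j}\le CN^{3\xi}$. With \eqref{twosided}, this gives \eqref{up}.

For \eqref{low}, let $M=\|Z(t)\|_2^2$. If $M\le N^{4\xi}$, use \eqref{twosided} and the single entry $\abs{Y_{k+1,k}(t)}\ge N^{-2/3-2\xi}e^{-t\omega_k}$. If $M>N^{4\xi}$, put $j_0=M/(2kN^{2\xi})\ge N^\xi$. Since $\abs{Z_{ji}(t)}\le N^\xi$, the rows $j\le j_0$ contribute at most $M/2$ to $M$. On the other rows, $\lambda_i-\lambda_j\ge c(j_0/N)^{2/3}$ by \eqref{e3}. Hence
\[
r_k(t)\ge\frac{c(j_0/N)^{2/3}(M/2)^{1/2}}{1+M}\ge c'M^{1/6}N^{-2/3-4\xi/3}
\]
which again gives \eqref{low}.

Since $\veps=N^{-2/3}e^{-L}$, we conclude, for real or integer times, that
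\[
L-7\xi\log N\le\omega_kT^{(k)}\le L+3\xi\log N+(N^{2/3}+1)\omega_k
\]
Now $L\ge\sigma\log N$, $\xi$ is arbitrary, and $N^{2/3}\omega_k\to\Gamma_k$ in law. So $\omega_kT^{(k)}/L\to1$ in probability.

The complement of $V_{N-k}(t)$ is $e^{-tG(\Lambda)}U^*F_{N-k}^\perp$. So the same argument, applied to $-H$ with its basis reversed and to the function $-G(-x)$, gives $\omega_{N-k}T^{(N-k)}/L\to1$. Now \eqref{fixed} follows from (ii).
\end{proof}

\begin{remark}
For $k=1$, the bounds \eqref{e1}--\eqref{e3} follow from the estimates used in \cite{DT1}. So $5/3$ can be replaced by $2/3$ for all the ensembles of that paper, including generalized Wigner matrices.
\end{remark}

\section{Rotations in a Spectral Window}\label{s4}

The first lemma says that a small random rotation is unlikely to produce a split subspace. Unitary means orthogonal when $\bbF=\bbR$.

\begin{lemma}\label{L4.1}
Fix $\Lambda$, $E$, $\ell>0$, and $0<\varphi\le1$. Let $\calW$ be the spectral subspace of $\Lambda$ for $[E-5\ell,E+5\ell]$, and $m=\dim\calW$. Suppose one of the intervals $E\pm[2\ell,3\ell]$ contains at least $2n$ eigenvalues, where $n\ge1$. Then there is a random unitary $O$, equal to $1$ on $\calW^\perp$ and with $\|O-1\|\le\varphi$, so that for every subspace $V$ and every $\veps>0$,
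\begin{equation}\label{small}
\bbP\bigl(OV\text{ is }(E,\ell,\veps)\text{-split}\bigr)\le\biggl[C\sqrt{\frac mn}\,\Bigl(\varphi+\frac\veps{\varphi\ell}\Bigr)\biggr]^n
\end{equation}
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\Xi$ be an $m\times m$ matrix acting on $\calW$ whose entries have independent standard normal real parts and, if $\bbF=\mathbb C$, imaginary parts. Let $S=\Xi-\Xi^*$, extended by zero to $\calW^\perp$. For an absolute constant $C_0$, the event $\|S\|\le C_0\sqrt m$ has probability at least $\frac12$. Condition on this event, and put
\[
O=\exp\bigl(\varphi S/(C_0\sqrt m)\bigr)
\]
Let $\tau=\varphi+\veps/(\varphi\ell)$. Since $m\geq n$, we may suppose $\tau\le\frac1{10}$, and then $\veps\le\ell/100$.

If no allowed $S$ makes $OV$ split, there is nothing to prove. Otherwise, fix one that does, say $S_0$. Let $O_0$ be its rotation, $V_0=O_0V$, and let $x,y,\mu,\mu'$ be as in the definition of splitting for $V_0$. The matrix $\Lambda_0\equiv\Lambda_{V_0}$ of \eqref{Lam0} has at least $2n$ eigenvalues within $\frac\ell2+\veps$ of $E'$, where $E'$ is one of $E\pm\frac52\ell$. At least $n$ of the corresponding eigenvectors lie in the same one of $V_0$ and $V_0^\perp$. The definition of splitting is symmetric in these two spaces, so suppose it is $V_0^\perp$. Let $\Pi$ be the projection onto the span of $n$ such eigenvectors. Then $\Pi$ commutes with $\Lambda_0$, and $\abs{\Lambda_0-\mu}\ge\ell/2$ on its range.

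Now let $S$ be any allowed value for which $OV$ is split, and put
\[
\Omega=OO_0^{-1},\qquad B=\varphi(S-S_0)/(C_0\sqrt m)
\]
Since $V_0$ and $\Omega V_0$ both have $\res\le\veps$, we have $\|\Pi\Lambda x\|\le\veps$ and $\|\Pi\,\Omega^*\Lambda\Omega x\|\le\veps$. Also $\|\Omega-1-B\|\le C\varphi^2$, $\Omega=1$ on $\calW^\perp$, and $\abs{\Lambda-E}\le5\ell$ on $\calW$. Therefore
\[
\|\Omega^*\Lambda\Omega-\Lambda-[\Lambda,B]\|\le C\varphi^2\ell
\]
Finally, $\Pi[\Lambda,B]x$ differs from $(\Lambda_0-\mu)\Pi Bx$ by at most $2\veps\|B\|\le4\veps$. Together these give $\frac\ell2\|\Pi Bx\|\le C(\veps+\varphi^2\ell)$, that is,
\begin{equation}\label{ball}
\|\Pi Sx-\Pi S_0x\|\le C\tau\sqrt m
\end{equation}

It remains to bound the probability of \eqref{ball}. At the cost of a factor $2$ we drop the conditioning, so that $\Pi Sx$ is Gaussian. Let $z$ be a unit vector in the range of $\Pi$, and let $x',z'$ be the projections of $x,z$ onto $\calW$. We have $\|(\Lambda-E')z\|\le\frac\ell2+2\veps$, while $\abs{\Lambda-E'}\ge\frac52\ell$ on $\calW^\perp$. So $\|z-z'\|\le\frac14$, and similarly $\|x-x'\|\le\frac14$. Since $x\perp z$, we get $\abs{\langle x',z'\rangle}\le\frac1{16}$. Hence
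\[
\Var\Real\langle z,Sx\rangle=\|x'z'^*-z'x'^*\|_2^2\ge2\|x'\|^2\|z'\|^2-2\abs{\langle x',z'\rangle}^2\ge1
\]
So the real parts of the $n$ components of $\Pi Sx$ have a joint density bounded by $(2\pi)^{-n/2}$. A ball of radius $R$ in $\bbR^n$ has volume at most $(2\pi eR^2/n)^{n/2}$. Taking $R=C\tau\sqrt m$ proves \eqref{small}.
\end{proof}

The second lemma absorbs the rotation into the randomness of $H$. Suppose $H$ has a Lebesgue density $\rho$, and give the columns of $U$ independent uniform phases (signs, if $\bbF=\bbR$). By Weyl's integration formula, $(U,\Lambda)$ has law $\rho(U\Lambda U^*)\,dU\,d\varpi(\Lambda)$, where $dU$ is Haar measure and $\varpi$ is a fixed measure.

\begin{lemma}\label{L4.2}
For each $\Lambda$, let a random unitary $O$ be given. Let $\calB$ be a set of pairs $(U,\Lambda)$ with $\bbP_O((UO^*,\Lambda)\in\calB)\le\theta$ for all $(U,\Lambda)$.
\begin{itemize}
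\item[(a)] For an invariant ensemble, $\bbP(\calB)\le\theta$.
\item[(b)] For a $\nu$-regular Wigner ensemble and $h>0$, there is an event $\calG_h$, not depending on $O$ or $\calB$, with
\[
\bbP(\calG_h^c)\le CN^{5/2+\nu}h,\qquad\bbP(\calB\cap\calD_h\cap\calG_h)\le2\theta
\]
Here $\calD_h$ is the event that, for every value of $O$, all entries of $U(O\Lambda O^*-\Lambda)U^*$ have modulus at most $h$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), $U$ is Haar distributed and independent of $\Lambda$, so $(UO^*,\Lambda)$ has the same law as $(U,\Lambda)$.

In (b), let $u_l$ be the independent real variables that make up $\sqrt NH$, and $f_l$ their densities. There are at most $N^2$ of them. Let $g_l(u)=\inf\{f_l(u')\mid\abs{u'-u}\le h\sqrt N\}$. Then $f_l(u)-g_l(u)$ is at most the variation of $f_l$ on an interval of length $2h\sqrt N$ centered at $u$. So
\[
\bbE\bigl[1-(g_l/f_l)(u_l)\bigr]=\int(f_l-g_l)\le CN^{1/2+\nu}h
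\]
Let $\calG_h$ be the event $\sum_l[1-(g_l/f_l)(u_l)]\le\frac12$. Markov's inequality bounds $\bbP(\calG_h^c)$ as claimed. On $\calG_h$, we have $\prod_l(g_l/f_l)(u_l)\ge\frac12$. So on $\calD_h\cap\calG_h$, we have $\rho(U\Lambda U^*)\le2\rho(UO\Lambda O^*U^*)$ for every $O$. Substituting $U'=UO$,
\begin{align*}
\bbP(\calB\cap\calD_h\cap\calG_h)&\le2\iint\bbE_O\bigl[1_\calB(U,\Lambda)\rho(UO\Lambda O^*U^*)\bigr]\,dU\,d\varpi\\
&=2\iint\bbP_O\bigl((U'O^*,\Lambda)\in\calB\bigr)\rho(U'\Lambda U'^*)\,dU'\,d\varpi\le2\theta\qedhere
\end{align*}
\end{proof}

\section{Absence of Deflation in the Interior}\label{s5}

\begin{theorem}\label{T5.1}
Under the hypotheses of Theorem~\ref{T1.1}, for every $A>0$,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\bbP\Bigl(\,\min_{2K<k<N-2K}T^{(k)}\le AN^{2/3}L\Bigr)=0
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Parameters.} We may suppose $\sigma\le1$. Let $\xi=\sigma/100$, $n_0=\lceil25/\sigma\rceil$, and $C_G=\sup G'$. For $\delta>0$, put
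\[
\veps_1=\veps\,e^{C_G(E_+-E_-+1)\delta L},\qquad\veps_2=\veps_1e^{10C_GA\delta L}
\]
Then $\veps_2=N^{-2/3}e^{-(1-C\delta)L}$ with $C$ independent of $N$ and $\delta$. Since $L\ge(\alpha-\frac23+\sigma)\log N$, we can fix $\delta$ so that
\begin{equation}\label{eps2}
\veps_1\le\veps_2\le N^{-\alpha-\sigma/2}
\end{equation}
Define
\[
\ell_i=\begin{cases}N^{2\xi}s_i&\text{in the Wigner case, if }\bar\imath\ge N^{9\xi}\\ \delta N^{-2/3}&\text{otherwise}\end{cases}
\]
For $N$ large, $\delta N^{-\alpha}\le\ell_i\le\delta N^{-2/3}$.

\smallskip
\emph{Step 2: The windows.} Let $\calA$ be the event that rigidity holds with exponent $\xi$ and that $\Delta_j\le\delta N^{-2/3}/(2n_0+1)$ for $K\le j\le N-K$. It depends only on $\Lambda$. By Proposition~\ref{P3.1}, $\lim_K\limsup_N\bbP(\calA^c)=0$.

We claim that on $\calA$, for $N$ large and $K\le i\le N-K$, we have $\Delta_i\le\ell_i/2$, and Lemma~\ref{L4.1} applies with $E=\lambda_i$, $\ell=\ell_i$, and
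\begin{equation}\label{mn}
n\ge n_0,\qquad m/n\le CN^{9\xi},\qquad m\le CN^{9\xi}\ \text{ in the Wigner case}
\end{equation}

Suppose first that $\bar\imath\ge N^{9\xi}$. Then $N^{2\xi}\le\ell_i/s_i\le\delta\,\bar\imath^{\,1/3}$. For $\abs{j-i}\le\bar\imath/2$, the $\gamma_j$ have spacing comparable to $s_i$, and $\abs{\lambda_j-\gamma_j}\le CN^\xi s_i=o(\ell_i)$. So $\Delta_i=o(\ell_i)$, and $m$ and $n$ can both be taken comparable to $\ell_i/s_i$.

If $\bar\imath<N^{9\xi}$, rigidity gives $m\le CN^{9\xi}$. The bound on the gaps gives $\Delta_i\le\ell_i/2$. It also shows that whichever of $\lambda_i\pm[2\ell_i,3\ell_i]$ is nearer the middle of the spectrum contains at least $2n_0$ eigenvalues. This proves the claim.

\smallskip
\emph{Step 3: A deflation produces a split.} Suppose that $\calA$ holds and $r_k(t)\le\veps$ for some $2K<k<N-2K$ and $t\le AN^{2/3}L$. Let $t'$ be the largest multiple of $\delta L$ not exceeding $t$. Lemma~\ref{L2.1} with $D=e^{(t'-t)G(\Lambda)}$ gives $\res(V_k(t'))\le\veps_1$. By \eqref{eps2}, $\veps_1\le\ell_i/2$ for all $i$. So by Lemma~\ref{L2.2}, for some $i\in[K,N-K]$ the event
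\[
\calB(i,k,t')=\calA\cap\{V_k(t')\text{ is }(\lambda_i,\ell_i,\veps_1)\text{-split}\}
\]
occurs. There are at most $N^2(AN^{2/3}/\delta+1)\le N^3$ such events, however small $\veps$ is.

\smallskip
\emph{Step 4: Flattening the weight.} Fix $i,k,t'$, fix $\Lambda\in\calA$, and fix any $U$. Let $O$ be given by Lemma~\ref{L4.1} with $\varphi=N^{-\alpha-\sigma/4}/\ell_i$. (For $\Lambda\notin\calA$, take $O=1$.) Let $\tilde G$ equal $G(\lambda_i)$ on $[\lambda_i-5\ell_i,\lambda_i+5\ell_i]$ and $G$ elsewhere. Then $\tilde G(\Lambda)$ commutes with $O$. The matrix $D=e^{t'(\tilde G-G)(\Lambda)}$ has
\[
\|D\|\,\|D^{-1}\|\le e^{10C_G\ell_it'}\le\veps_2/\veps_1
\]
If $(UO^*,\Lambda)\in\calB(i,k,t')$, then by \eqref{Vk} and Lemma~\ref{L2.1}, the subspace
\[
D\,e^{t'G(\Lambda)}OU^*F_k=O\bigl(e^{t'\tilde G(\Lambda)}U^*F_k\bigr)
\]
is $(\lambda_i,\ell_i,\veps_2)$-split. The subspace in parentheses does not depend on $O$. Moreover, $\varphi+\veps_2/(\varphi\ell_i)\le CN^{-\sigma/4}$. So by \eqref{small} and \eqref{mn}, for $N$ large,
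\[
\bbP_O\bigl((UO^*,\Lambda)\in\calB(i,k,t')\bigr)\le\bigl(CN^{9\xi/2-\sigma/4}\bigr)^n\le N^{-n_0\sigma/5}\le N^{-5}
\]

\smallskip
\emph{Step 5: Summation.} In the invariant case, Lemma~\ref{L4.2}(a) shows that the union of the $\calB(i,k,t')$ has probability at most $N^{-2}$.

In the Wigner case, $O\Lambda O^*-\Lambda$ has norm at most $10\varphi\ell_i$ and is supported on $m$ coordinates. So when delocalization holds, the entries of $U(O\Lambda O^*-\Lambda)U^*$ are at most
\[
10\varphi\ell_i\,mN^{-1+\xi}\le CN^{-5/2-\nu-\sigma/4+10\xi}\le h\equiv N^{-5/2-\nu-\sigma/10}
\]
Discard, once for all $(i,k,t')$, the event $\calG_h^c$ and the event that delocalization fails. These have probability $O(N^{-\sigma/10})$. By Lemma~\ref{L4.2}(b), the rest of the union has probability at most $2N^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
By parts (ii) and (iii) of Proposition~\ref{P3.1}, $\Gamma_j\to0$ almost surely as $\abs j\to\infty$. Since every $\Gamma_j$ is positive, a largest one exists. The Airy$_1$ and Airy$_2$ processes have correlation functions, so finitely many of the $\zeta_j^\pm$ have a joint density. Hence the $\Gamma_j$ are almost surely distinct.

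Given $\eta>0$, pick $A$ with $\bbP(1/\Gamma_1\ge A)<\eta$. Then pick $K$ so that $\bbP(\abs{j_*}>2K)<\eta$ and the $\limsup$ in Theorem~\ref{T5.1} is less than $\eta$. By Theorem~\ref{T1.3}, for $N$ large, $T^{(1)}<AN^{2/3}L$ with probability at least $1-\eta$. So with probability at least $1-2\eta$, the minimum in \eqref{defT} is attained only at $k$ with $\min(k,N-k)\le2K$. By Theorem~\ref{T1.3} again, the rescaled minimum over these $k$ and its position converge in law to $\min_{\abs j\le2K}1/\Gamma_j$ and its position. That pair equals $(1/\Gamma_{j_*},j_*)$ with probability at least $1-\eta$. Let $\eta\downarrow0$.
\end{proof}

\section{Convergence of Moments}\label{s6}

We now write $Z^{(k)}$ for the matrix in \eqref{cramer}. Under the hypotheses of Theorem~\ref{T1.1}, $U$ has a density with respect to Haar measure, so every $Z^{(k)}$ is almost surely defined.

\begin{lemma}\label{L6.1}
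For $i\le k<j$ and $x\ge1$, $\bbP(\abs{Z^{(k)}_{ji}}>x)\le N^Cx^{-1/3}$.
\end{lemma}

\begin{proof}
Let $O$ rotate the $(i,j)$ coordinate plane through an angle $\psi$, uniform on $[0,x^{-2/3}]$. Let $D$ and $D'$ be the minors in the denominator and numerator of \eqref{cramer}. Up to signs, replacing $U$ by $UO^*$ rotates $(D,D')$ through $\psi$. So if $\abs{Z_{ji}^{(k)}}>x$ after the rotation, then
\[
\abs{D\cos\psi\pm D'\sin\psi}<x^{-1}(\abs D^2+\abs{D'}^2)^{1/2}
\]
Taking real or imaginary parts, whichever of $\Real(D,D')$ and $\Ima(D,D')$ is longer, we see that this confines $\psi$ to a set of measure $C/x$. So Lemma~\ref{L4.2} applies with $\theta=Cx^{-1/3}$. In the Wigner case, take $h=x^{-1/3}$. Then $\calD_h$ holds unless $\|H\|>\frac12x^{1/3}$, which has probability at most $CN^{1/2}x^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $c=\inf G'$. The function $ye^{-cty}$ decreases for $cty\ge1$. So by \eqref{twosided},
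\[
r_k(t)\le\Delta_k\|Z^{(k)}\|_2\,e^{-ct\Delta_k}\qquad\text{if }ct\Delta_k\ge1
\]
Apply this at the widest gap, where $\Delta_k=dN^{-2/3}$ and $\Delta_k/\veps=de^L$. Since $\log_+d\le d$, we get
\[
\frac T{N^{2/3}L}\le C\Bigl(1+\frac1d\Bigr)\Bigl(1+\frac1L\max_k\log_+\|Z^{(k)}\|_2\Bigr)
\]
By Lemma~\ref{L6.1} and a union bound, the maximum has $L^p$ norm $O(\log N)$ for every $p$, and $L\ge\sigma\log N$. With Proposition~\ref{P3.1}(iv), this shows that all moments of $T/(N^{2/3}L)$ stay bounded as $N\to\infty$. So they converge, by Theorem~\ref{T1.1}. No $\Gamma_j$ has an atom, so the limiting variance is positive. If $c_+=c_-$, this common constant cancels in the normalization.
\end{proof}

\section*{Appendix A: The Two Edges of the Spectrum}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove parts (i) and (ii) of Proposition~\ref{P3.1}. The Wigner matrices in \cite{EYY,KY} differ from ours by a factor $1+O(N^{-1})$, which has no effect below.

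Rigidity is the main theorem of \cite{EYY} for Wigner ensembles and Theorem~2.4 of \cite{BEY} for invariant ones. Delocalization for Wigner ensembles is Theorem~2.3 of \cite{KY}. In an invariant ensemble, $U$ has the same law as in the Gaussian one. This gives (i).

For (ii), begin with the Gaussian ensemble. A fixed block of $\sqrt NU$ converges to a matrix of independent normals, which gives the claim about $D_J$. By \cite{DE}, $\sqrt NH$ has the same eigenvalue law as a Jacobi matrix with independent parameters $b_n\sim N(0,2/\beta)$ and $a_n\sim\beta^{-1/2}\chi_{\beta(N-n)}$. Changing $b_n$ to $-b_n$ reflects the spectrum. In Sections~5 and~6 of \cite{RRV}, it is shown that, under a Skorokhod coupling, the rescaled top eigenvalues converge almost surely to the negatives of those of the stochastic Airy operator. For the two choices of sign, that operator is driven by the Brownian limits of
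\[
N^{-1/6}\sum_{n\le xN^{1/3}}\bigl(\pm b_n+2(a_n-\bbE a_n)\bigr)
\]
One coupling serves for both signs. The two limits are jointly Gaussian, and they are uncorrelated because $\Var(2a_n)\to2/\beta=\Var b_n$. So the two edges are asymptotically independent.

For Wigner ensembles, we use Theorem~1.6 of \cite{KY}. It concerns finitely many of the variables $N^{2/3}(\lambda_j-\gamma_j)$ and $N\bar U_{pj}U_{qj}$, with each $j$ near either edge, and says that their joint law is asymptotically the same as in the Gaussian ensemble. Since $\abs{D_J}^2=\det(\sum_{j\in J}U_{pj}\bar U_{qj})_{p,q\le k}$, (ii) follows.

For invariant ensembles, we use Theorem~1.4 of \cite{BFG}. Let $\lambda_j^{0}$ be the Gaussian eigenvalues, and $\Phi$ the smooth increasing map that carries the semicircle law to $\varrho$. The theorem says that, up to an error $CN^{-1}\log^3N$ in total variation, the eigenvalues of $H$ are distributed as the points
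\[
\Phi(\lambda_j^{0})+N^{-1}X_{1,j}+N^{-2}X_{2,j}
\]
where $\|X_{1,j}\|_{L^4}\le C\log N$ and $\bbE\sum_jX_{2,j}^2\le CN\log^4N$. Sorting does not increase the $\ell^\infty$ distance between two vectors. So by Markov's inequality, there is a coupling with
\begin{equation}\label{couple}
\bbP\Bigl(\max_j\,\abs{\lambda_j-\Phi(\lambda_j^{0})}>N^{-7/10}\Bigr)\le CN^{-1/7}
\end{equation}
Since $\frac7{10}>\frac23$ and $\Phi'(\pm2)=c_\pm$, (ii) follows.

\section*{Appendix B: Wide Gaps}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

We prove parts (iii) and (iv) of Proposition~\ref{P3.1}. Let $\#I$ be the number of eigenvalues in $I$, let $m_N(z)=N^{-1}\Tr(H-z)^{-1}$, and let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law. We write $\bbP_0$ and $\bbE_0$ for the Gaussian ensemble. By Theorem~1.1 of \cite{BMP}, for every $q\ge1$,
\begin{equation}\label{local}
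\bbE_0\abs{(m_N-m_{\rm sc})(E+i\eta)}^q\le C_q(N\eta)^{-q}\qquad(\abs E\le2,\ N^{-1}\le\eta\le c)
\end{equation}

Let $\kappa=2-\abs E$ and $N^{-3/4}\le\ell\le\min(\kappa,N^{-1/2})$. If $[E-\ell,E+\ell]$ has no eigenvalue, then $\Ima m_N(E+i\eta)\le2(\eta/\ell)\Ima m_N(E+i\ell)$. On the other hand, $\Ima m_{\rm sc}(E+i\eta)$ is comparable to $\sqrt\kappa$ for all $\eta\le\ell$. Taking $\eta/\ell$ to be a small constant, we see that $\abs{m_N-m_{\rm sc}}\ge c\sqrt\kappa$ at one of the two points. So
\begin{equation}\label{hole}
\bbP_0(\#[E-\ell,E+\ell]=0)\le C_q(N\ell\sqrt\kappa)^{-q}
\end{equation}

To pass to Wigner ensembles, fix a small $\xi>0$ and put
\[
\calN(I)=\frac N\pi\int_I\Ima m_N(y+iN^{-2/3-2\xi})\,dy
\]
Suppose $I$ lies within $N^{-2/3+2\xi}$ of an edge, and $F$ has four bounded derivatives. Theorem~6.3 of \cite{EYY} says that $\abs{(\bbE-\bbE_0)F(\calN(I))}\le CN^{-1/6+C\xi}$, with constants depending on $F$ only through those bounds.

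Let $I\subset I'$ be intervals within $N^{-2/3+\xi}$ of an edge, with $I$ at distance at least $cN^{-2/3}$ from the complement of $I'$. Let $I''$ lie midway between them. An eigenvalue in $I$, or outside $I'$, contributes $1$ or $0$, respectively, to $\calN(I'')$, with an error at most $CN^{-2\xi}\min(1,N^\xi x^{-2})$. Here $xN^{-2/3}$ is its distance from the ends of $I''$. Under rigidity, these errors add up to $O(N^{-\xi/2})$, so $\#I-\frac14\le\calN(I'')\le\#I'+\frac14$. Let $F$ increase from $0$ to $1$ on $[n-\frac34,n-\frac14]$. Then, uniformly in $n$,
\begin{equation}\label{compare}
\bbP(\#I\ge n)\le\bbP_0(\#I'\ge n)+CN^{-1/7}
\end{equation}
and the same holds with $\bbP$ and $\bbP_0$ interchanged.

\begin{proof}[Proof of Proposition~\ref{P3.1}(iii)]
By \eqref{couple}, it suffices to treat Wigner ensembles. By rigidity, $\Delta_j=o(N^{-2/3})$ if $\bar\jmath\ge N^\xi$, and all other gaps lie within $CN^{-2/3+2\xi/3}$ of an edge. Let $\ell=\delta N^{-2/3}/5$. A gap longer than $5\ell$ contains an interval $[E-2\ell,E+2\ell]$ with $E\in\ell\bbZ$. By \eqref{hole} and \eqref{compare}, if $\kappa\ge\ell$, such an interval near an edge is empty with probability at most $C_\delta(N^{2/3}\kappa)^{-2}+CN^{-1/7}$. The sum of this over the relevant $E$ with $\kappa\ge MN^{-2/3}$ is at most $C_\delta/M+o(1)$. Finally, by (ii), for fixed $M$ the probability that $\lambda_K>2-MN^{-2/3}$ or $\lambda_{N+1-K}<-2+MN^{-2/3}$ tends to $0$ as $N\to\infty$ and then $K\to\infty$. Let $M\to\infty$.
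\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3.1}(iv)]
Take $\xi$ small, with $\xi<1/30$ and $p\xi<1/7$. We first show that for every $q$,
\begin{equation}\label{tail}
\bbP(d\le1/y)\le C_qy^{-q/2}+CN^{-1/7}\qquad(1\le y\le N^{\xi/2})
\end{equation}
By \eqref{couple}, it again suffices to treat Wigner ensembles. Let $\eta=yN^{-2/3}$. If $d\le1/y$ and rigidity holds, then either $\#[2-4\eta,2]=0$ or $\#[2-5\eta,2]\ge y^2$. The first event is controlled by \eqref{hole} and \eqref{compare}. For the second, note that
\[
\#[2-6\eta,2+6\eta]\le12N\eta\,\Ima m_N(2+6i\eta)
\]
By \eqref{local}, the right side has $L^q(\bbP_0)$ norm at most $C_qy^{3/2}$. Markov's inequality and \eqref{compare} give \eqref{tail}.

Next, rigidity gives $\lambda_1-\lambda_n\ge c(n/N)^{2/3}$ for $n=\lceil N^\xi\rceil$, and so $d\ge cN^{-\xi/3}$. Thus $\bbP(d<N^{-\xi/2})$ decays faster than any power of $N$.

Finally, for all $x>0$,
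\[
\bbP(\lambda_1-\lambda_N\le x)\le(N^Cx)^{\beta N(N-1)/2}
\]
In the Wigner case, this holds because $\abs{H_{ij}}\le\lambda_1-\lambda_N$ for $i\ne j$, and a density is bounded by its total variation. In the invariant case, bound the Vandermonde factor by $x^{\beta N(N-1)/2}$. The remaining integral and the reciprocal of the partition function are both at most $e^{CN^2}$. Since $d\ge N^{-1/3}(\lambda_1-\lambda_N)$, we get $\bbE\,d^{-2p}\le N^{C_p}$ for $N$ large. By the Schwarz inequality, the event $d<N^{-\xi/2}$ contributes $o(1)$ to $\bbE\,d^{-p}$. By \eqref{tail} with $q>2p$, its complement contributes $O(1)$.
\end{proof}

\end{document}
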